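\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stability thresholds and radiative instability of periodic and localized waves in parabolic-law media with third- and fourth-order dispersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the nonlinear stability of the exact traveling waves of the cubic-quintic nonlinear Schr\"{o}dinger equation with dispersion up to the fourth order. These waves have been reported to be stable. We prove that this holds in only a part of their existence domain, which is selected by one combination $\beta$ of the fiber parameters. The dark solitary wave is orbitally stable for $\beta>4$ and unstable for every $\beta<4$. The bright solitary wave is stable for $\beta>\beta_*$ and unstable for $1\le\beta<\beta_*$, where the threshold is given by a variational formula and obeys $5<\beta_*\le5.4$. For $\beta<1$ the bright wave is embedded in the continuous spectrum. We prove that it is then unstable for all $\beta$ outside a bounded interval, and also inside that interval unless its linearization has an embedded eigenvalue. Sharp thresholds are obtained for the dn- and cn-waves, as well as an explicit stability domain for the sn-waves.
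\end{abstract}

\maketitle

\section{Introduction}

A light pulse can keep its shape in a fiber when dispersion and nonlinearity compensate each other. Since no source produces the ideal profile, such a pulse is useful only if small errors at the input stay small during propagation. For picosecond pulses in a Kerr medium this property is well established for both bright and dark solitons \cite{W,BGSS}.

Shorter and stronger pulses also feel the third- and fourth-order dispersions and the quintic nonlinearity. The envelope equation is then no longer the integrable one, but it still has solutions in closed form. These include the $\mathrm{sech}^2$ pulse of Kerr media \cite{KH} and the bright and dark pulses of parabolic-law media \cite{FE,PF}. Triki and Kruglov \cite{TK} gave periodic and solitary waves for the model containing all these effects, and stated that all of them are stable to small perturbations. The meromorphic solutions of the underlying profile equation had been classified by Wu \cite{Wu}. The main question left by these works is therefore which of the waves can really propagate.

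Rigorous answers are available for related models. Natali and Pastor \cite{NP} proved the stability of the $\mathrm{sech}^2$ pulse, and a threshold for pure power nonlinearities was located numerically in Ref.~\cite{BMN}. Dark pulses in Kerr media with fourth-order dispersion were studied numerically in Ref.~\cite{Al}. The bright pulse of the parabolic-law model can also be in resonance with linear waves \cite{FE}. Such embedded solitons are expected to decay when their power is lowered, on the basis of energy arguments, asymptotic expansions and simulations \cite{YMK,PY}. We know of no earlier proof of stability or instability for the waves of Ref.~\cite{TK}.

In this paper, we give such proofs for each of the bounded families. We find the sharp stability boundaries of the bright and dark pulses, prove the one-sided instability of embedded pulses under a spectral condition, and verify this condition on an unbounded parameter range. We also obtain stability domains and thresholds for the periodic waves. In particular, the general stability statement of Ref.~\cite{TK} is false, and it fails for the dark pulse plotted there. No numerical computation is used.

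The paper proceeds as follows. In Sec.~II we reduce the model and collect the stability criteria. In Sec.~III we treat the wave families in turn. Section IV summarizes the results and lists the cases left open.

\section{Model and perturbed traveling waves}

The field envelope obeys the equation \cite{TK}
\begin{equation}
i\psi_z=\alpha\psi_{\tau\tau}+i\rho\psi_{\tau\tau\tau}-\nu\psi_{\tau\tau\tau\tau}-\gamma|\psi|^2\psi+\mu|\psi|^4\psi, \label{model}
\end{equation}
where $\alpha,\rho,\nu$ are the dispersion parameters and $\gamma,\mu$ are the nonlinear ones. The waves in question require $\mu\nu>0$. We introduce
\begin{equation}
\delta=-\frac{\rho}{4\nu},\qquad q_0=\frac{\rho(\rho^2-4\alpha\nu)}{8\nu^2},\qquad D=\frac{\alpha}{\nu}-\frac{3\rho^2}{8\nu^2},\qquad G=\frac{\gamma}{\nu}\sqrt{\frac{6\nu}{\mu}},
\end{equation}
and substitute $\psi=(24\nu/\mu)^{1/4}w_0\Psi(t,x)e^{i(\kappa z-\delta\tau)}$ with $x=w_0(\tau-q_0z)$ and $t=-\nu w_0^4z$. This yields
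\begin{equation}
i\Psi_t=P\Psi+\Gamma|\Psi|^2\Psi-24|\Psi|^4\Psi,\qquad P=\partial^4-\beta\partial^2+\omega, \label{nls}
\end{equation}
where $\partial=\partial_x$, $\beta=D/w_0^2$, $\Gamma=2G/w_0^2$ and $\omega=(\alpha\delta^2+\rho\delta^3+\nu\delta^4-\kappa)/(\nu w_0^4)$. The direction of $t$ is immaterial because of the symmetry $(t,\Psi)\to(-t,\Psi^*)$.

A nonconstant real function with $u'^2=a+bu^2+cu^4$ and $c=\pm1$ is a stationary solution of Eq.~(\ref{nls}) when
\begin{equation}
\Gamma=2c(\beta-10b),\qquad \omega=\beta b-b^2-12ac. \label{par}
\end{equation}
The first relation fixes the width through $10bw_0^2=D-cG$. Up to shifts and scaling, the bounded profiles are
\[
\begin{array}{c|ccccc}
u&\mathrm{sech}\,x&\tanh x&\mathrm{dn}(x,k)&k\,\mathrm{cn}(x,k)&k\,\mathrm{sn}(x,k)\\ \hline
(a,b,c)&(0,1,-1)&(1,-2,1)&(-k'^2,2-k^2,-1)&(k^2k'^2,2k^2-1,-1)&(k^2,-1-k^2,1)
\end{array}
\]
with $0<k<1$ and $k'^2=1-k^2$. This list contains all bounded waves of Ref.~\cite{TK}. The forms $(A+B\,\mathrm{cn}^2)^{1/2}$, $\tanh/(1+\mathrm{sech})$ and $\mathrm{sn}/(1+\mathrm{dn})$ given there are rescaled dn-, tanh- and sn-waves, while the other two quotients have poles. We write $s=\mathrm{sech}\,x$ and $T=\tanh x$, and denote the complete elliptic integrals by $\mathrm K$ and $\mathrm E$.

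We take initial data in $u+H^2$. For periodic waves, unless stated otherwise, the perturbation is $2\mathrm K$-periodic (dn) or $2\mathrm K$-antiperiodic (cn, sn), like the wave itself. As $H^2$ is an algebra, Eq.~(\ref{nls}) has a smooth local flow. It conserves
\[
S=\int\left[|\Psi''|^2+\beta|\Psi'|^2+W(|\Psi|^2)\right]dx,\qquad J=\mathrm{Im}\int\Psi^*\Psi'dx,
\]
where $W'(y)=\omega+\Gamma y-24y^2$, and also the power $\|\Psi\|^2$ when this is finite. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.

Put $e^{i\theta}\Psi(x+x_0)=u+\varepsilon$ with $\varepsilon=v+iw$. The distance $d$ from the wave is the infimum of $\|\varepsilon\|_{H^2}$ over $\theta$ and $x_0$. For the dark wave this norm is replaced by the usual energy distance
\begin{equation}
\|\varepsilon\|_*+\|\varrho\|,\qquad \|\varepsilon\|_*=\|\varepsilon'\|_{H^1}+\|s\varepsilon\|,\qquad \varrho=|T+\varepsilon|^2-T^2. \label{dist}
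\end{equation}
The wave is called (orbitally) stable if $\sup_{t\ge0}d(t)\to0$ as $d(0)\to0$, and unstable otherwise. The linearized equations are $v_t=L_-w$ and $w_t=-L_+v$, where
\begin{equation}
L_-=P+\Gamma u^2-24u^4,\qquad L_+=P+3\Gamma u^2-120u^4,\qquad L_-u=L_+u'=0.
\end{equation}
We shall use three standard criteria, whose proofs we recall briefly.

(A) \emph{A bright or periodic wave is stable if both $L_\pm$ are coercive in $H^2$ on $\{u,u'\}^\perp$} \cite{W}. Indeed, choose $\theta,x_0$ so that $v\perp u'$ and $w\perp u$. Conservation of the power and of $J$ gives $\langle v,u\rangle,\langle w,u'\rangle=O(d(0)+d^2)$. The expansion $S-S(u)=\langle L_+v,v\rangle+\langle L_-w,w\rangle+O(d^3)$ then gives $d^2\le C(d(0)^2+d^3)$, and continuity in $t$ completes the argument.

(B) \emph{For a periodic wave, or a bright wave with $\omega>0$, let $L_-$ be coercive on $u^\perp$ and let $\langle L_+v,v\rangle<0$ for some $v\perp u$. Then the linearization has an eigenvalue $\lambda>0$, given by} \cite{VK}
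\begin{equation}
-\lambda^2=\inf\{\langle L_+v,v\rangle:\ v\perp u,\ \langle L_-^{-1}v,v\rangle=1\}. \label{vk}
\end{equation}
The constraint bounds $v$ in $H^{-2}$, so a minimizing sequence is bounded in $H^2$ by interpolation. Both forms are weakly lower semicontinuous and the infimum is negative. Hence it is attained, and the minimizer obeys $L_-L_+v=-\lambda^2v$.

(C) \emph{Any of the waves is unstable if the linearization has an approximate eigenvalue with positive real part} \cite{H}. In this case the linearized time-one map $\mathcal T$ has spectral radius $r>1$ and an approximate eigenvalue $\Lambda$ with $|\Lambda|=r$. For a given integer $j_0$, take a complex unit vector $f$ for which $\mathcal T^jf-\Lambda^jf$ is as small as we please for $j\le j_0+1$. Fix its phase so that $\|\mathrm{Re}\,\Lambda^{j_0}(\Lambda-1)f\|_{H^2}\ge r^{j_0}(r-1)/2$, and start from the perturbation $\varsigma r^{-j_0}\mathrm{Re}f$. Since $\|\mathcal T^j\|\le Cr^{3j/2}$, induction shows that the nonlinear correction at time $j\le j_0+1$ is $O(\varsigma^2r^{2(j-j_0)})$. For a small $\varsigma$ independent of $j_0$ we get
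\[
\|\Psi(j_0+1)-\Psi(j_0)\|_{H^2}\ge\varsigma(r-1)/4.
\]
On the other hand, $\|\Psi_t\|_{H^{-2}}\le Cd$, and $\Psi''$ lies within $d$ of a rotated translate of $u''$. Splitting the frequencies at $\Xi\ge1$ bounds the same difference by $C(\Xi^4\sup d+\Xi^{-1})$. Therefore $\sup d$ does not tend to zero as $j_0\to\infty$.

The difficulty lies in the signs of $L_\pm$, because Sturm's theory does not apply to these fourth-order operators. For a smooth function $\phi$, let $L_\phi=\partial^4-\beta\partial^2-(\phi''''-\beta\phi'')/\phi$. Thus $L_-=L_u$ and $L_+=L_{u'}$. Integration by parts gives
\[
\int\left[(\phi p)''^2-\phi\phi''''p^2\right]=\int\left[\phi^2p''^2+(2\phi'^2-4\phi\phi'')p'^2\right],\qquad \int(\phi p')'^2=\int\left[\phi^2p''^2-\phi\phi''p'^2\right].
\]
With $f=\phi p'$, we obtain
\begin{equation}
\langle L_\phi\,\phi p,\phi p\rangle=\int(f'^2+V_\phi f^2)dx,\qquad V_\phi=\beta+\frac{2\phi'^2}{\phi^2}-\frac{3\phi''}{\phi}. \label{fac}
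\end{equation}
If $\phi$ has simple zeros, this applies to the smooth functions $\phi p$ that vanish there. A related reduction was used for the integrable equation by Gallay and Pelinovsky \cite{GP}.

\section{Stability of solitary and periodic waves}

\begin{description}\item[1. Bright solitary waves]\end{description}

For $u=s$ we have $\omega=\beta-1$, $\Gamma=18-2\omega$ and $P=(1-\partial^2)(\omega-\partial^2)$. Let $A=\partial+T$ and $A^\dagger=-\partial+T$. Equation (\ref{fac}) becomes
\begin{equation}
L_-=A^\dagger KA,\qquad K=-\partial^2+\omega+4s^2. \label{Lm}
\end{equation}
For $\omega>0$ the essential spectra of $L_\pm$ are positive, so strict positivity on the subspaces considered below implies coercivity. In particular, $L_-$ is coercive on $s^\perp$.

The constraint on $L_+$ is removed by the identity
\begin{equation}
AL_+A^\dagger=A^\dagger NA,\qquad N=P-10\,\partial s^2\partial-10s^2, \label{int}
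\end{equation}
which is a fourth-order counterpart of the conjugation identities of Ref.~\cite{CGNT}. To verify it, put $e_n=s^nT$. Direct differentiation gives
\begin{gather*}
As^n=(1-n)e_n,\qquad A^\dagger s^n=(1+n)e_n,\\
Ae_n=(1-n)s^n+ns^{n+2},\qquad A^\dagger e_n=(n+1)s^n-(n+2)s^{n+2},\\
L_+e_n=(n-1)\left[(n+1)(n^2-\omega)e_n-X_ne_{n+2}+(n+6)Z_ne_{n+4}\right],\\
Ne_n=(n+1)\left[(n-1)(n^2-\omega)e_n-Y_ne_{n+2}+(n+4)Z_ne_{n+4}\right],
\end{gather*}
where
\[
X_n=2n^3+12n^2+31n+48-\omega(n+4),\quad Y_n=2n^3+8n^2+21n+16-\omega(n+2),\quad Z_n=n^2+5n+16.
\]
These obey $(n+3)Y_n-(n+1)X_n=2(n^2-\omega)$ and $(n+2)X_n-(n+4)Y_n=2Z_n$. The two sides of Eq.~(\ref{int}) therefore agree on every $s^n$, and so they are the same differential operator.

Since $N$ depends on $\omega$ only through the term $\omega(1-\partial^2)$, it is nonnegative exactly when $\omega\ge\omega_*$, where
\begin{equation}
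\omega_*=\sup_{g\in H^2}\frac{\int\left[10s^2(g^2-g'^2)-g'^2-g''^2\right]dx}{\int(g^2+g'^2)dx}. \label{thr}
\end{equation}
For $g=s^{2/3}$ the integrals of $s^2g^2$, $s^2g'^2$, $g'^2$ and $g''^2$, divided by that of $g^2$, are $4/7$, $16/273$, $4/21$ and $16/91$. The quotient equals $4$. This function does not solve $Ng=0$, so $\omega_*>4$. For an upper bound take $\omega=4.4$ and $F=T(4.85+0.75s^2)$. Adding $\int(Fg^2)'dx=0$, we find
\[
\langle Ng,g\rangle=\int\left[g''^2+(5.4+10s^2)g'^2+2Fgg'+T^2(4.4-2.25s^2)g^2\right]dx.
\]
The integrand is nonnegative, because $(5.4+10y)(4.4-2.25y)-(4.85+0.75y)^2$ is concave and is positive at $y=0$ and $y=1$. Hence $\omega_*\le4.4$.

Every $v\in H^2$ with $v\perp s$ equals $A^\dagger f$, where $f=\cosh x\int_x^\infty sv\,dx\in H^3$. Then $\langle L_+v,v\rangle=\langle NAf,Af\rangle$. For $\omega>\omega_*$ this is positive unless $Af=0$, which means $v\propto s'$. Criterion (A) applies. For $0<\omega<\omega_*$, choose a smooth compactly supported $g$ with $\langle Ng,g\rangle<0$ and put $f=s\int_0^x(g/s)dx$, so that $Af=g$. Criteria (B) and (C) apply.

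The instability also reaches the edge $\omega=0$. Choose $g$ for $\omega=0$ and keep $v=A^\dagger f$ fixed. Equation (\ref{Lm}) gives, for all $\omega>0$,
\[
\langle L_-^{-1}v,v\rangle\le\sup_h\left(2\langle f,h\rangle-\|h'\|^2-4\|sh\|^2\right)<\infty.
\]
By Eq.~(\ref{vk}), $\lambda$ stays away from zero as $\omega\downarrow0$. The linearization is a bounded and relatively compact perturbation of a skew-adjoint operator. Hence $\lambda$ is bounded, and any limit point is an isolated eigenvalue of finite multiplicity at $\omega=0$. Such an eigenvalue persists for small negative $\omega$.

Thus, we have proved the following result. \emph{The bright wave is stable for $\beta>\beta_*$ and unstable for $1-\omega_1<\beta<\beta_*$, with some $\omega_1>0$. The threshold $\beta_*=1+\omega_*$ is given by Eq.~(\ref{thr}) and satisfies $5<\beta_*\le5.4$.}

In fiber parameters, $\beta=10D/(D+G)$ with $D+G>0$. As an example, take $\alpha=\nu=1$, $\rho=0$ and $\mu=6$. The pulse is stable for $-1<\gamma\le0.85$ and unstable for $1\le\gamma\le9$.

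\begin{description}\item[2. Linear modes of embedded bright waves]\end{description}

We now take $\omega=-\xi_0^2<0$, so that the symbol $P(\xi)=(\xi^2+1)(\xi^2-\xi_0^2)$ has real zeros. The coefficients of the differential equations below converge exponentially at infinity. Their $L^2$ solutions therefore decay exponentially, with all derivatives.

We first show that, for every $\omega<0$, every constant $\Omega$ and all $v,w\in L^2$,
\begin{equation}
L_-w=0\ \Rightarrow\ w\propto s,\qquad\qquad L_+v=\Omega s,\ v\text{ even}\ \Rightarrow\ v=0. \label{iso}
\end{equation}
In the first case Eq.~(\ref{Lm}) gives $KAw=0$. Nonzero solutions of $Kf=0$ oscillate without decay, so $Aw=0$.

In the second case we use the factorization (\ref{fac}) for $x>0$ with $\phi=sT$, for which $V_\phi=\omega+2/\sinh^2x+10s^2$. Multiplying the equation by $\phi$ and integrating from infinity, we obtain $-f''+V_\phi f=\Omega/(2\sinh x)$ for $f=\phi(v/\phi)'$. The function
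\[
y=f\sinh x=v'\sinh x-(1-2T^2)v\cosh x
\]
is even and analytic, and it satisfies $-y''+2y'\coth x+(\omega-1+10s^2)y=\Omega/2$. One solution for $x>0$ is
\[
y=\sum_{j\ge0}c_js^{2j},\qquad c_0=\frac{\Omega}{2(\omega-1)},\qquad \frac{c_{j+1}}{c_j}=\frac{4j^2+2j+10}{(2j+3)^2-\omega}.
\]
It is the only one with $f\to0$, since the homogeneous solutions $f$ oscillate without decay. If $\Omega\neq0$, all $c_j$ have one sign and $c_j\sim Cj^{-5/2}$ with $C\ne0$. The second derivative of $y$ with respect to $s^2$ then diverges at $x=0$, which is impossible for an even analytic function. So $\Omega=0$ and $y=0$. Then $v\propto sT$, and $v=0$ by parity.

Next we consider the absence of even embedded modes:
\begin{equation}
L_-L_+v=E^2v,\quad E>0,\quad v\in L^2\text{ even}\quad\Rightarrow\quad v=0. \label{hyp}
\end{equation}
We prove this for all sufficiently negative $\omega$. By Eq.~(\ref{Lm}), a solution has the form $v=A^\dagger f$ with a decaying $f$. Put $g=Af$ and $h=Ng/E$. Equation (\ref{int}) gives $Mh=Eg$ with $M=AKA^\dagger$. Equation (\ref{fac}) with $\phi=\cosh x$ gives $P=A(K-6s^2)A^\dagger$, and so $M=P-6s\partial^2s$. The even functions $p=g+h$ and $q=g-h$ then satisfy
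\begin{equation}
(P-E+B_0)p=-B_1q,\qquad (P+E+B_0)q=-B_1p, \label{pq}
\end{equation}
where
\[
B_0=-8\partial s^2\partial+U,\qquad U=6s^4-8s^2,\qquad B_1=-2\partial s^2\partial-2s^2-6s^4.
\]
Write $[q]=\|sq\|+\|sq'\|$. Multiplying the first equation by $2xp'-2p$ and integrating yields
\begin{equation}
\|p''\|^2-\beta\|p'\|^2+3(E-\omega)\|p\|^2+\int\left[8s^2(2xT-1)p'^2+\tilde Up^2\right]dx\le C[q]\left(\|p'\|_{H^1}+|p(0)|\right). \label{vir}
\end{equation}
Here $\tilde U=-xU'-3U$ and $\int\tilde U dx=16$. The constants in this argument are independent of $E$ and $\omega$. For large negative $\beta$ it follows that $\|p\|_{H^1}\le C|\beta|^{-1/2}[q]$. It remains to show that $[q]\le C\|p\|_{H^1}$, and there are three cases.

(i) Let $E+\omega\le0$. We use Eq.~(\ref{vir}) with $p$ and $q$ interchanged and $E$ replaced by $-E$. The bound $|q(x)-q(0)|\le|x|^{1/2}\|q'\|$ gives $\int\tilde Uq^2dx\ge8q(0)^2-C\|q'\|^2$. For large $|\beta|$ the left side therefore controls $\|q'\|_{H^1}^2+q(0)^2$, and the claim follows.

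(ii) Let $0<E+\omega\le\beta^2/4$. Then $P+E=(\partial^2+\xi_1^2)(\partial^2+\xi_2^2)$ with real $\xi_j$. Its one-sided fundamental solution is the convolution of the functions $\sin(\xi_jx)/\xi_j$. This solution and its first two derivatives are bounded by $(1+x)^3$. Integrating the second equation in (\ref{pq}) from infinity, with one integration by parts, we obtain for $x\ge0$
\[
|q(x)|+|q'(x)|\le C\int_x^\infty(1+y)^3s^2\left(|q|+|q'|+|p|+|p'|\right)dy.
\]
Gronwall's inequality gives the claim.

(iii) Let $E+\omega>\beta^2/4$ and put $\tilde q=q''+|\beta|q/2$. Multiplying the second equation in (\ref{pq}) by $q$ gives
\[
\|\tilde q\|^2+8\|sq'\|^2-8\|sq\|^2\le C\|p\|_{H^1}[q].
\]
Multiplying the definition of $\tilde q$ by $s^2q$ gives $(|\beta|/2-2)\|sq\|^2\le\|\tilde q\|^2+2\|sq'\|^2$. For large $|\beta|$ these two inequalities prove the claim.

Consequently $p=q=0$ for large $|\beta|$. Then $v\propto s'$, and $v=0$ by parity. Thus, \emph{there is a number $\omega_2$ such that condition (\ref{hyp}) holds for all $\omega<-\omega_2$.}

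\begin{description}\item[3. Radiative instability of embedded bright waves]\end{description}

Fix any $\omega<0$ for which (\ref{hyp}) holds. We consider an even solution with
\begin{equation}
\Delta=\|s\|^2-\|\Psi\|^2>0,\qquad S(\Psi)-S(s)\le\Delta. \label{def}
\end{equation}
As $s$ is a critical point of $S$, these conditions hold for $\Psi(0)=s+\varsigma f$ with any even $f\in H^2$ such that $\mathrm{Re}\langle f,s\rangle<0$ and all small $\varsigma>0$. We suppose that $d(t)$ stays small for all $t\ge0$ and derive a contradiction. The mechanism is the one proposed in Ref.~\cite{YMK}: a pulse that lacks power must radiate, and so it loses still more.

Since $\Psi$ is even, no shift is needed. We write $\Psi=e^{-i\theta(t)}(s+\varepsilon)$ with $w\perp s$, and define
\[
n(t)=\|\varepsilon\|^2+\Delta=-2\langle v,s\rangle,\qquad \eta^2=\sup_t n(t),\qquad \ell(\varepsilon)=\|\langle x\rangle^{-4}\varepsilon\|_{H^1},
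\]
where $\langle x\rangle=(1+x^2)^{1/2}$ and $\eta$ is small. The bound $S(s+\varepsilon)-S(s)\ge\frac12\|\varepsilon\|_{H^2}^2-C\|\varepsilon\|^2$ and Eq.~(\ref{def}) give $\|\varepsilon\|_{H^2}^2\le Cn$. The perturbation obeys
\begin{equation}
i\varepsilon_t+\theta_t\varepsilon=P\varepsilon+F[\varepsilon]+r_2+r_3, \label{eps}
\end{equation}
where
\[
F[\varepsilon]=(L_+-P)v+i(L_--P)w-\Omega(v)s,\qquad \Omega(v)=\tfrac12\langle v,L_+s\rangle,\qquad r_3=\Gamma|\varepsilon|^2\varepsilon-24|\varepsilon|^4\varepsilon.
\]
The remainder $r_2$ consists of $(\Omega-\theta_t)s$ and terms of size $O(s|\varepsilon|^2)$. Pairing Eq.~(\ref{eps}) with $s$ gives $\theta_t=\Omega+O(\ell^2)$ and $n_t=O(\ell^2)$. Hence
\begin{equation}
|\theta_t|+\|s^{-1/2}F\|\le C\ell,\qquad \|s^{-1/2}r_2\|\le C\ell^2,\qquad \|r_3\|_{L^1\cap L^2}\le Cn^{3/2},\qquad |n_t|\le Cn. \label{bds}
\end{equation}

We need two time-independent inequalities for even functions with $w\perp s$. With $R_\pm=(P\mp i0)^{-1}$, the first one is
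\begin{equation}
\ell(\varepsilon)\le C\sum_\pm\ell\left(\varepsilon+R_\pm F[\varepsilon]\right). \label{I}
\end{equation}
The maps $R_\pm F$ are compact in the norm $\ell$, so it is enough to check that the right side vanishes only for $\varepsilon=0$. If it vanishes, then $(R_+-R_-)F=0$, which means $\hat F(\pm\xi_0)=0$. Therefore $\hat\varepsilon=-\hat F/P\in L^2$, with $L_+v=\Omega s$ and $L_-w=0$. Equation (\ref{iso}) gives $\varepsilon=0$.

The second inequality states that, for every $\varsigma>0$, all real $E$ and complex-valued $v,w$,
\begin{equation}
\ell(v,w)^2\le\varsigma\|(v,w)\|_{H^2}^2+C_\varsigma\left\|\left(iEv-L_-w,\ iEw+L_+v-\Omega(v)s\right)\right\|_{H^{-2}}^2. \label{II}
\end{equation}
Otherwise there is a sequence, bounded in $H^2$, with $\ell=1$ and with the last norm tending to zero. By compactness its weak limit has $\ell=1$, which forces the values of $E$ to stay bounded. The limit solves $iEv=L_-w$ and $iEw=-L_+v+\Omega s$. It vanishes by (\ref{hyp}) if $E\ne0$, and by (\ref{iso}) if $E=0$. This contradiction proves Eq.~(\ref{II}).

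We now fix $t_1\ge1$ and set $\varepsilon$, $n$, $r_2$ and $r_3$ equal to zero outside $[0,t_1]$. No constant below depends on $t_1$ or $\Delta$. Let $m\ge0$ be a Schwartz function with $m\ge1$ on $[-2,2]$ and with Fourier transform supported in $[-1,1]$. A bar denotes convolution in time with $\sigma m(\sigma t)$, where $0<\sigma\le1$. Put
\[
\mathcal X=\|n\|_{L^2_t},\qquad \mathcal Y=\|\ell(\bar\varepsilon)\|_{L^2_t},\qquad \mathcal Z=\big\|\overline{\ell(\varepsilon)^2}\big\|_{L^2_t},
\]
and assume $\mathcal X\le1$. Plancherel's theorem gives $\|\ell(\bar\varepsilon_t)\|_{L^2_t}\le\sigma\mathcal Y$. Moreover, $n$ is linear in $v$ and $|n_t|\le Cn$, so
\begin{equation}
\|\bar n\|_{L^2_t}\le C\mathcal Y,\qquad \mathcal X\le C\sigma^{-1}\|\bar n\|_{L^2_t}. \label{XY}
\end{equation}

To estimate $\mathcal Z$, take a smooth cutoff $\chi$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. We apply Eq.~(\ref{II}) to the time Fourier transform of $\chi(\sigma(t-t_0))(v,w)$ and integrate over $E$. The nonlinear terms of Eq.~(\ref{eps}) are $O(\eta\sqrt n)$ in $L^2$, and the derivative of the cutoff contributes $O(\sigma\sqrt n)$. When $t_0$ is farther than $2/\sigma$ from $0$ and $t_1$, this gives
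\[
I(t_0):=\sigma\int_{|t-t_0|<1/\sigma}\ell^2dt\le C\left[\varsigma+C_\varsigma(\sigma^2+\eta^2)\right]\bar n(t_0).
\]
For the remaining $t_0$ we have $I\le C\eta^2$. Since $\overline{\ell^2}\le C\sigma\langle\sigma t\rangle^{-2}*I$, we obtain
\begin{equation}
\mathcal Z\le C\left[\varsigma+C_\varsigma(\sigma^2+\eta^2)\right]\mathcal Y+C\sigma^{-1/2}\eta^2. \label{Z}
\end{equation}

To estimate $\mathcal Y$, let $\Pi$ be a smooth even Fourier cutoff that equals one near $\pm\xi_0$ and is compactly supported where $P'P''\neq0$. This is possible because $P'(\xi_0)=2\xi_0(1+\xi_0^2)$ and $P''(\xi_0)=10\xi_0^2+2$. The free propagator satisfies
\begin{gather}
\ell(e^{-itP}\Pi f)\le C\langle t\rangle^{-4}\|s^{-1/2}f\|, \label{dec}\\
\|\ell(e^{-itP}\Pi f)\|_{L^2_t}\le C\|f\|,\qquad \Big\|\int e^{itP}\Pi r\,dt\Big\|\le C\|r\|_{L^{4/3}_tL^1_x}. \label{str}
\end{gather}
The first bound follows from nonstationary phase where $|x/t|$ is small, and from the weight elsewhere. The second is Plancherel's theorem after the change of variable $\xi\to P(\xi)$. The third is the Strichartz estimate that follows from the $|t|^{-1/2}$ decay of the kernel.

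For $0\le t\le t_1$, Duhamel's formula reads
\[
\Pi\varepsilon(t)=e^{i\theta(t)-i\theta(0)}e^{-itP}\Pi\varepsilon(0)-i\int_0^te^{i\theta(t)-i\theta(t')}e^{-i(t-t')P}\Pi\,(F+r_2+r_3)(t')\,dt'.
\]
We measure all terms in the norm $\|\ell(\cdot)\|_{L^2_t}$. The free term is $O(\eta)$. For $r_3$ we use the Christ--Kiselev lemma \cite{CK}: an integral operator bounded from $L^p_t$ to $L^q_t$ with $p<q$ remains bounded when its kernel is restricted to $t'<t$. Together with Eq.~(\ref{str}), it bounds this term by $C\|n^{3/2}\|_{L^{4/3}_t}=C\mathcal X^{3/2}$.

By Eqs.~(\ref{bds}) and (\ref{dec}), the term with $r_2$ is bounded at each time by $C\langle t\rangle^{-3}*\ell^2$. The same bound holds for the error made by dropping the phase factor in front of $F$, because $|\theta(t)-\theta(t')|\le C\int_{t'}^t\ell$. After averaging, both terms are $O(\mathcal Z)$. The integral of $F$ can be continued to $t>t_1$ at the cost $O(\eta)$. We thus arrive at
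\[
\Pi\bar\varepsilon(t)=-i\int_0^\infty e^{-it'P}\Pi F[\bar\varepsilon(t-t')]\,dt'+O(\eta+\mathcal X^{3/2}+\mathcal Z).
\]
Replacing $\bar\varepsilon(t-t')$ by $\bar\varepsilon(t)$ costs $C\sigma\mathcal Y\int_0^\infty t'\langle t'\rangle^{-4}dt'$, and turns the first term into $-\Pi R_+F[\bar\varepsilon]$. Duhamel's formula started backward from $t_1$ gives the same relation with $R_-$.

For the other frequencies we average Eq.~(\ref{eps}) and apply $(1-\Pi)P^{-1}$. This operator has a smooth symbol of order $-4$, so it maps $\langle x\rangle^4L^2$ into $\langle x\rangle^4H^1$. The term $\bar\varepsilon_t$ contributes $O(\sigma\mathcal Y)$, and the terms $\theta_t\varepsilon$ and $r_2$ contribute $O(\mathcal Z)$. The term $r_3$ and the jumps at $0$ and $t_1$ contribute $O(\eta)$. Adding the two frequency ranges and using Eq.~(\ref{I}), we find
\begin{equation}
\mathcal Y\le C\left(\eta+\mathcal X^{3/2}+\mathcal Z+\sigma\mathcal Y\right), \label{Y}
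\end{equation}
with $C$ independent of $\sigma$.

We choose first $\varsigma$, then $\sigma$, and finally $\eta$ small. Equations (\ref{XY}), (\ref{Z}) and (\ref{Y}) give $\mathcal X\le C_1(\eta+\mathcal X^{3/2})$. The quantity $\mathcal X$ is continuous in $t_1$ and is at most $\eta^2$ for $t_1=1$. Hence $\mathcal X\le2C_1\eta$ for all $t_1$. But $n\ge\Delta$ gives $\mathcal X\ge\Delta\sqrt{t_1}$, which is a contradiction.

Thus, \emph{for every $\omega<0$ satisfying (\ref{hyp}), and in particular for every $\omega<-\omega_2$, the bright wave is unstable. There is a number $d_0>0$ such that each even solution obeying (\ref{def}) reaches a distance $d\ge d_0$, however small its power deficit may be.} This conclusion does not require a growing linear mode.

\begin{description}\item[4. Dark solitary waves]\end{description}

For $u=T$ we take $W(y)=(\beta-4)(y-1)^2-8(y-1)^3$. The operators are
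\[
L_-=\partial^4-\beta\partial^2-(2\beta-8)s^2-24s^4,\qquad L_+=L_-+4HT^2,\qquad H=\beta-4+24s^2.
\]
Far from the core, the growth rate at wave number $\xi$ obeys
\[
\lambda^2=-\xi^2(\xi^2+\beta)(\xi^2+4)(\xi^2+\beta-4).
\]
For $\beta<4$ this is positive in the band $\max(0,-\beta)<\xi^2<4-\beta$. Long and distant wave packets make $\lambda>0$ an approximate eigenvalue, and criterion (C) gives instability.

Let now $\beta>4$. We use the energy expansion of Gravejat and Smets \cite{GS}, with a spatial cutoff as in Ref.~\cite{HKP}. The implicit function theorem gives $\theta$ and $x_0$ such that $v\perp s^2$ and $w\perp s^2T$, with the quantity (\ref{dist}) comparable to $d$. The bound $\|\varrho'\|\le Cd(1+\|\varrho\|_\infty^{1/2})$ gives $\|\varrho\|_\infty\le Cd$. If $Q$ denotes the quadratic form of $L_-$, then exactly
\begin{equation}
S(\Psi)-S(T)=Q(v)+Q(w)+\int(H\varrho^2-8\varrho^3)dx. \label{en}
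\end{equation}

Consider $w$ first. If also $w\perp s^2$, expansion in Legendre polynomials of $T$ gives $\|w'\|^2\ge6\|sw\|^2$. Then
\[
Q(w)\ge\|w''\|^2+\beta\|w'\|^2-(2\beta+16)\|sw\|^2\ge\|w''\|^2+\tfrac23(\beta-4)\|w'\|^2.
\]
Without this extra condition we therefore have $Q(w)\ge C^{-1}\|w\|_*^2-C\langle w,s^2\rangle^2$.

The last term is controlled by the momentum, written in the manner of Ref.~\cite{BGSS}. Let $\varphi=T+\varepsilon$ and $j=\mathrm{Im}(\varphi^*\varphi')$. Since $j/|\varphi|^2$ is the derivative of the phase and $\varphi(+\infty)=-\varphi(-\infty)$, we have modulo $2\pi$
\[
J=\int_{-1}^1j\,dx-\mathrm{Arg}\,\varphi(1)+\mathrm{Arg}[-\varphi(-1)]+\int_{|x|>1}(1-|\varphi|^{-2})j\,dx.
\]
Here $j=Tw'-s^2w+\mathrm{Im}(\varepsilon^*\varepsilon')$ and $\|j\|\le Cd$. For $|x|>1$ we also have $1-|\varphi|^{-2}=-s^2/T^2+O(|\varrho|)$. After an integration by parts, the right side equals $-2\langle w,s^2\rangle+O(d^2)$. It is small and conserved modulo $2\pi$, hence constant. Therefore $\langle w,s^2\rangle=O(d(0)+d^2)$.

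Consider $v$ next. Equation (\ref{fac}) with $\phi=s^2$ gives $V_\phi=\beta-4+10s^2>0$, so $L_+\ge0$ with kernel spanned by $s^2$. We claim that, for some large $R$ and all $v\perp s^2$,
\begin{equation}
Q(v)+4(1-R^{-1})\int_{|x|<R}HT^2v^2dx\ge R^{-1}\|v\|_*^2. \label{co}
\end{equation}
Otherwise take violating functions $v_R$ with $\|v_R\|_*=1$ and $R\to\infty$. Along a subsequence they converge weakly to some $v$, and $sv_R\to sv$ in $L^2$. Fatou's lemma gives $v\in H^2$ and $\langle L_+v,v\rangle\le0$, so $v=0$. Then $Q(v_R)=\|v_R''\|^2+\beta\|v_R'\|^2+o(1)$ stays above a positive constant, which is a contradiction.

On $|x|<R$ we have $\varrho^2=4T^2v^2+O(d^3)$. We use the fraction $1-R^{-1}$ of $\int H\varrho^2dx$ in Eq.~(\ref{co}), and the rest to control $\|\varrho\|$. Equation (\ref{en}) then yields $d^2\le C(d(0)^2+d^3)$, and so $d(t)\le Cd(0)$. The field stays bounded, which makes the solution global.

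Thus, \emph{the dark wave is stable for $\beta>4$ and unstable for $\beta<4$.} Since $\beta=20D/(G-D)$ and the wave exists for $G>D$, \emph{it is stable for $D<G<6D$ and unstable for $G>6D$.}

Figures 1(d) and 2 of Ref.~\cite{TK} use $\alpha=0.4$, $\rho=1$, $\nu=0.5$, $\gamma=1.075$ and $\mu=0.75$. These values give $D=-0.7$, $G=4.3$ and $\beta=-2.8$. The pulse shown there is unstable.

\begin{description}\item[5. Periodic dn- and cn-waves]\end{description}

For the periodic profiles, the potentials in Eq.~(\ref{fac}) are
\begin{equation}
V_u=\beta-b+\frac{2a}{u^2}-4cu^2,\qquad V_{u'}=\beta-3b-10cu^2+2(b^2-4ac)\frac{u^2}{u'^2}. \label{pot}
\end{equation}
We assume $\beta\ge2k^2$, and first show that $L_-$ is positive on $u^\perp$.

For the dn-wave, the operator $-\partial^2+b-2k'^2/u^2$ annihilates the positive function $1/u$ and so is nonnegative. Hence $-\partial^2+V_u\ge\beta-2k^2+4(u^2-k'^2)$. This proves the claim on every multiple of the period.

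For the cn-wave, even antiperiodic functions vanish at the zeros of $u$, and $V_u>0$. Odd ones vanish at the zeros of $\phi=k\,\mathrm{sn}$, for which $V_\phi\ge\beta+3k'^2>0$. Moreover,
\[
L_--L_\phi=k^2(\beta+10+k^2-12k^2\mathrm{sn}^2x)>0.
\]
The claim therefore holds for both parities.

By Eq.~(\ref{par}), $L_+=L_+^0+\beta l$, where $L_+^0$ does not depend on $\beta$ and $l=-\partial^2+b-6u^2$. The operator $l$ belongs to the Kerr problem, and it is positive on $\{u,u'\}^\perp$ by the following known argument \cite{An}. It is a Lam\'e operator which, in the space considered, has one negative eigenvalue and the simple kernel $u'$. Vary $k$ while rescaling the solution of $u''=bu-2u^3$ to keep its period fixed. The derivatives obey $l\dot u=-\dot bu$. Along this family the coefficient $b$ and the power are proportional to
\[
(2-k^2)\mathrm K^2\ \text{ and }\ \mathrm{KE}\quad(\mathrm{dn}),\qquad\qquad (2k^2-1)\mathrm K^2\ \text{ and }\ \mathrm K(\mathrm E-k'^2\mathrm K)\quad(\mathrm{cn}).
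\]
All four have positive derivatives, because $k'\mathrm K<\mathrm E<\mathrm K$. So $\langle l\dot u,\dot u\rangle<0$, and $u^\perp$ is $l$-orthogonal to this negative direction. This proves the positivity.

It follows that the number
\begin{equation}
\beta_c(k)=\sup_{v\perp u,u'}\frac{-\langle L_+^0v,v\rangle}{\langle lv,v\rangle}
\end{equation}
is finite for each of the two families. Criteria (A)--(C) now give the result: \emph{in the range $\beta\ge2k^2$, the dn- and cn-waves are stable for $\beta>\beta_c(k)$ and unstable for $\beta<\beta_c(k)$.} Both profiles tend to $s$ as $k\to1$, and compactly supported trial functions for the bright wave give $\liminf\beta_c(k)\ge\beta_*>5$. The unstable interval is therefore not empty for $k$ near one.

Longer perturbations destabilize the dn-wave throughout this range. Integrating $(u^3u')'$ over a period, we find
\[
\langle L_+u,u\rangle=\int(2\Gamma u^4-96u^6)dx=-\int\left[(4\beta+8b)u^4+144u^2u'^2\right]dx<0.
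\]
On the period $2j\mathrm K$, the function $v=u\cos[\pi x/(j\mathrm K)]$ is orthogonal to $u$ and has $\langle L_+v,v\rangle<0$ when $j$ is large. By criteria (B) and (C), \emph{every dn-wave with $\beta\ge2k^2$ is unstable to perturbations of period $2j\mathrm K$ for all large integers $j$.}

\begin{description}\item[6. Periodic sn-waves]\end{description}

Let $u=k\,\mathrm{sn}\,x$ and $\beta\ge4k^2$. Equation (\ref{pot}) gives $V_u>0$ and $V_{u'}\ge3k'^2$. Hence $L_-\ge0$ on odd functions with kernel $u$, and $L_+\ge0$ on even functions with kernel $u'$. The operator $L_+$ is positive on odd functions, because
\[
L_+-L_-=u^2\left[4\beta+40(1+k^2)-96u^2\right]\ge40k'^2u^2.
\]

It remains to treat $L_-$ on even functions $w\perp u'$. We integrate over $[0,\mathrm K]$ and write
\[
L_-=\left[\partial^4-4k^2\partial^2-U_1\right]+(\beta-4k^2)\left[-\partial^2-U_2\right],
\]
where
\begin{align*}
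U_1&=\mathrm{dn}^4+18k^2\mathrm{cn}^2\mathrm{dn}^2+5k^4\mathrm{cn}^4\le k'^2+24k^2\,\mathrm{cn}\,\mathrm{dn},\\
U_2&=\mathrm{dn}^2+k^2\mathrm{cn}^2\le k'^2+2k^2\,\mathrm{cn}\,\mathrm{dn}.
\end{align*}
Both inequalities are strict inside the interval. As a function of $y=\mathrm{sn}\,x$, $w$ is even and has zero mean. Since $\mathrm{cn}\,\mathrm{dn}\ge1-y^2$, the Legendre expansion gives
\begin{equation}
\|w'\|^2\ge6\int\mathrm{cn}\,\mathrm{dn}\,w^2dx. \label{leg}
\end{equation}
The lowest antiperiodic wave number $\pi/(2\mathrm K)$ is the arithmetic-geometric mean of $1$ and $k'$, so it is at least $\sqrt{k'}$. Therefore $\|w''\|^2\ge k'^2\|w\|^2$ and $\|w'\|^2\ge k'\|w\|^2$. With Eq.~(\ref{leg}), this makes the first bracket positive. For the second bracket, we apply Eq.~(\ref{leg}) to the fraction $k^2/3$ of $\|w'\|^2$ and use $1-k^2/3\ge k'$ for the rest. This bracket is then nonnegative, and criterion (A) applies.

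Thus, \emph{the sn-wave is stable for every $0<k<1$ and $\beta\ge4k^2$.} As $k\to1$, this condition approaches the sharp threshold of the dark wave.

\section{Conclusion}

We have determined stability conditions for the exact waves of a parabolic-law fiber with dispersion up to the fourth order. The dark pulse is stable for $D<G<6D$ and unstable for $G>6D$. The bright pulse is stable for $-D<G<(10/\beta_*-1)D$, where the coefficient lies between $0.85$ and $1$. It is unstable from this threshold to the edge of the continuous spectrum, and slightly beyond it. Both stability domains require $D>0$, that is, $8\alpha\nu>3\rho^2$. Sufficiently deep inside the continuous spectrum, an arbitrarily small reduction of the amplitude drives the bright pulse away from its profile. We have also found thresholds for the dn- and cn-waves, a long-period instability of the dn-waves, and an explicit stability domain for the sn-waves.

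Some cases are not settled. We have not treated the threshold values themselves. For embedded pulses with $-\omega_2\le\omega\le-\omega_1$, instability is proved only under condition (\ref{hyp}), and we have not evaluated $\omega_1$ and $\omega_2$. Periodic waves outside the stated ranges of $\beta$, and long-period perturbations of the cn- and sn-waves, also remain to be studied.

\end{document}
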